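# The Tits boundary of Farley's complexes and the fixed sets of subgroups of Thompson's groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be one of Thompson's groups $F,T,V$, and let $X_G$ be its CAT(0) cube complex. We identify the whole boundary $\partial X_G$ equivariantly with a space of measures, and give a formula for the angle between any two boundary points. For $F$ this answers a problem of Salajan. We deduce a description of the fixed set at infinity of every subgroup of $G$, and show that the Tits diameter of $\partial X_G$ is $3\pi/2$.

## 1. Introduction

### Previous results

Farley [F1, F2] showed that each $G\in\{F,T,V\}$ acts properly on a proper, infinite-dimensional CAT(0) cube complex $X=X_G$. In [F3] he proved that $T$ and $V$ fix no point at infinity, and that $F$ fixes an arc of Tits length $\pi/2$. He conjectured that $F$ fixes nothing else.

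Salajan [Sal, Theorem 3 and Corollary 3] proved this conjecture. He identified the boundary of the subcomplex of $X_F$ spanned by trees with the space of flows on the binary tree, that is, with the probability measures on the Cantor set, and he computed the angles in this region. Problem 1 of [Sal] asks for a description of the *full* Tits boundary in the same style. I know of no earlier solution.

We give such a description for all three complexes, and use it to extend the fixed point theorems of Farley and Salajan to arbitrary subgroups. Farley's motivating question, the amenability of $F$, has since been answered negatively by OpenAI (see [KL]). That result is not used here.

### Definitions

Let $C=\{0,1\}^{\mathbb N}$, with the usual action of $G$. Identify a finite word $w$ with the map $z\mapsto wz$.

A **wire** is a map $f=g\circ w:C\to C$ with $g\in G$. Its image $I(f)$ is clopen. Let $W$ be the set of wires. The words themselves are the **standard** wires. The **subwires** of $f$ are the wires $fu=f\circ u$, where $u$ is a word, and we write $fu\sqsubseteq f$. The **leaves** of $f$ are its maximal standard subwires. There are finitely many, and their images partition $I(f)$.

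Define a partial order on $W$ by $h\le h'$ if one of the following holds:

- both are standard and $h$ is a prefix of $h'$;
- both are nonstandard and $h\sqsubseteq h'$;
- $h$ is standard, $h'$ is nonstandard, and $h$ is a proper prefix of a leaf of $h'$.

For a finite Borel measure $\lambda$ on $C$, write $|\lambda|=\lambda(C)$ and $\lambda(h)=\lambda(I(h))$, and put
$$L_\lambda(h)=\max_{h_1<\dots<h_k=h}\ \sum_{i=1}^k\lambda(h_i)^{-1/2}\in(0,\infty].$$

A **cable** $\varphi$ is a sequence $(f_n)_{n\ge1}$ of nonstandard wires with $f_n\in\{f_{n+1}0,f_{n+1}1\}$. Two sequences define the same cable if they have a common tail, up to a shift of indices. The set $U_\varphi=\bigcup_n I(f_n)$ is open and not compact, so $\partial U_\varphi=\overline{U_\varphi}\setminus U_\varphi$ is nonempty.

Say that $\lambda$ **feeds** $\varphi$ if
$$\limsup_n L_\lambda(f_n)/n\le 1 .$$
Call $\varphi$ **visible** if some finite measure feeds it. For visible $\varphi$ we will show that
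$$R_\varphi=\{\lambda|_{\partial U_\varphi}:\lambda\text{ feeds }\varphi\}$$
has a least element, denoted $\mu_\varphi$.

Let $\Phi$ be the set of cables and $\Omega=C\sqcup\Phi$. The group $G$ acts on $\Omega$. The symmetric relation of **conflict**, written $\#$, holds in exactly these cases:
$$z\,\#\,\varphi\iff z\in U_\varphi,\qquad \varphi\,\#\,\psi\iff\varphi\ne\psi\text{ and }U_\varphi\cap U_\psi\neq\emptyset .$$

A *measure on $\Omega$* means a finite measure $\nu=\mu+\sum_\varphi a_\varphi\delta_\varphi$, where $\mu$ is a Borel measure on $C$. Its support is $\operatorname{supp}\mu\cup\{\varphi:a_\varphi>0\}$. It is **admissible** if

1. no two points of its support conflict, and
2. whenever $a_\varphi>0$, the cable $\varphi$ is visible and $\mu\ge a_\varphi\mu_\varphi$.

Finally, put
$$\kappa(\nu,\nu')=\inf\Big(\int p\,d\nu+\int q\,d\nu'\Big).$$
The infimum is over measurable $p,q:\Omega\to(0,\infty)$ such that $p(\omega)q(\omega')\ge1$ whenever $\omega\in\operatorname{supp}\nu$ and $\omega'\in\operatorname{supp}\nu'$ conflict.

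### New results

**Theorem A.** *There is a $G$-equivariant bijection $\xi\mapsto\nu_\xi$ from $\partial X_G$ onto the set of admissible probability measures on $\Omega$. For all $\xi,\xi'$,*
$$\cos\angle(\xi,\xi')=\int_\Omega\sqrt{d\nu_\xi\,d\nu_{\xi'}}\;-\;\tfrac12\,\kappa(\nu_\xi,\nu_{\xi'}).$$

This determines the Tits metric, which is the length metric of $\angle$. Salajan's theorem is the case where $G=F$ and neither measure charges a cable.

For a general cable, visibility and $\mu_\varphi$ are given by the extremal problem above, not by a closed formula. The next theorem gives formulas in the main cases.

If $g\in G$ fixes $z\in C$, then $gw$ is a prefix of $z$ for each long prefix $w$ of $z$. Put $\chi_g(z)=|gw|-|w|$. The fixed point is attracting if $\chi_g(z)>0$ and repelling if $\chi_g(z)<0$. In the repelling case, the wires $w\sqsubseteq gw\sqsubseteq g^2w\sqsubseteq\cdots$ and those between them determine a cable $\varphi(g,z)$. Its set $U$ is the basin of repulsion of $z$.

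**Theorem B.**

1. *Let $\varphi=(f_n)$ be visible with $\partial U_\varphi$ finite. (Finiteness is automatic for $F$ and $T$.) Let $k_n(y)$ be the number of prefixes $w$ of $y$ such that $I(w)$ meets $I(f_n)$. Then*
$$\mu_\varphi=\sum_{y\in\partial U_\varphi}\big(\limsup_n k_n(y)/n\big)^2\,\delta_y .$$
2. *Every cable $\varphi=\varphi(g,z)$ is visible. After replacing $g$ by a positive power, $\partial U_\varphi$ is a finite set of attracting fixed points of $g$, and*
$$\mu_\varphi=\sum_{y\in\partial U_\varphi}\big(\chi_g(y)/\chi_g(z)\big)^2\,\delta_y .$$

**Theorem C.** *Let $\Gamma\le G$. Its fixed set $\operatorname{Fix}(\Gamma)\subset\partial X_G$ is the set of $\Gamma$-invariant admissible probability measures. Moreover:*

1. *$\operatorname{Fix}(\Gamma)\neq\emptyset$ if and only if $\Gamma$ preserves a probability measure on $C$. For finitely generated $\Gamma$, this holds if and only if $\Gamma$ has a finite orbit in $C$.*
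2. *Suppose that $\Gamma$ is finitely generated and that only finitely many points of $C$ have finite orbit. Then $\operatorname{Fix}(\Gamma)$ is a finite union of convex spherical polytopes, given explicitly in Section 7.*
3. *Suppose that $\Gamma\le F$ has no global fixed point in $(0,1)$. If $\Gamma$ is not cyclic, then in each of $\partial X_F,\partial X_T,\partial X_V$ its fixed set is exactly the arc $\{a\delta_{0^\infty}+(1-a)\delta_{1^\infty}:0\le a\le 1\}$, of length $\pi/2$. If $\Gamma$ is cyclic, its fixed set is an arc of length $\pi$.*

The cases $\Gamma=T,V$ of (1) and $\Gamma=F$ of (3) recover the theorems of Farley and Salajan.

**Corollary D.** *The Tits diameter of $\partial X_G$ is exactly $3\pi/2$.*

The coordinates of Section 2 are those of Ardila, Owen and Sullivant [AOS]. The use of flow conditions to recognise geodesics goes back to Owen and Provan [OP], and $\kappa$ is a continuous analogue of their distance formula in tree space. Encoding rays of trees by flows is due to Salajan.

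## 2. Coordinates

In the language of wires, a vertex of $X$ is a finite set of wires whose images partition $C$. To *split* $f$ is to replace it by $f0,f1$. A vertex $v$ and a subset $M\subset v$ span a cube, whose vertices are obtained by splitting subsets of $M$. The base vertex is $*=\{\mathrm{id}\}$, and $G$ acts by composition. This is the complex of [F1, F2]: each bottom wire of a picture defines a map $C\to C$ by reading the picture upwards.

Say that two wires **conflict** if their images meet and they are incomparable for $\le$. Thus:

- two standard wires never conflict;
- a standard $w$ conflicts with a nonstandard $f$ exactly when $w\sqsubseteq f$;
- two nonstandard wires conflict exactly when their images meet and neither is a subwire of the other.

We often use that two subwires of a common wire either have disjoint images or are nested for $\sqsubseteq$.

**Lemma 1.**

(a) *If $h$ conflicts with $k$ and $h\le h'$, then $h'$ conflicts with $k$.*

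(b) *The images of the wires in a finite chain have a common point. If $f$ is nonstandard and $h\le f$, then $I(h)\cap I(f)$ is a nonempty union of images of leaves of $f$.*

(c) *Each wire has finitely many predecessors. For each $n$, all but finitely many wires are the top of a chain with $n$ elements.*

(d) *$X$ is the set of finitely supported $x\in[0,1]^W$ with conflict-free support such that $h<h'$ and $x_{h'}>0$ imply $x_h=1$. Its metric is the length metric induced by the $\ell^2$ norm, and $*=0$.*

(e) *Given $g\in G$, for all but finitely many $h$ we have $(gx)_{gh}=x_h$ for every $x\in X$.*

*Proof.* (a) Suppose first that $h$ is standard, so $k$ is nonstandard and $h\sqsubseteq k$. If $h'$ is standard, then $h'\sqsubseteq k$. If $h'$ is nonstandard, its image meets $I(h)\subset I(k)$. Here $h'\sqsubseteq k$ would give $h<k$, and $k\sqsubseteq h'$ would give $h\sqsubseteq h'$. Both are impossible.

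Suppose next that $h$ is nonstandard, so $h\sqsubseteq h'$. If $k$ is standard, then $k\sqsubseteq h'$. If $k$ is nonstandard, then nesting of $k$ and $h'$ would force nesting of $k$ and $h$.

(b) Along a chain, the standard wires come first and have decreasing images. The nonstandard wires have increasing images. The last standard image meets the first nonstandard one. The second assertion follows from the definition of $\le$.

(c) The first assertion is clear. A bound on the chains below $f$ bounds both the lengths of its leaves and the lengths of the words $u$ for which $fu$ is nonstandard. This leaves finitely many $f$.

(d) Let $S(v)$ be the set of subwires of members of a vertex $v$. Let $\Delta(v)$ be the finite set $S(v)\triangle S(*)$. It consists of the standard wires outside $S(v)$ and the nonstandard wires in $S(v)$. The set $S(v)$ is closed under subwires, and any two of its members with meeting images are nested. Hence $\Delta(v)$ is a conflict-free down-set.

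Conversely, let $\Delta$ be a finite conflict-free down-set. Then $S=\Delta\triangle S(*)$ is closed under subwires and contains all long words. Any two of its members with meeting images are nested. So its $\sqsubseteq$-maximal members form the unique vertex $v$ with $\Delta(v)=\Delta$.

Send $v$ to the indicator of $\Delta(v)$. Splitting $f$ removes just $f$ from $S(v)$, so cubes go to coordinate cubes. Conversely, suppose all corners of a coordinate cube with direction set $M$ are vertices, and take the corner $v$ with largest $S(v)$. For each $f\in M$ the set $S(v)\setminus\{f\}$ is closed under subwires, so $M\subset v$. This proves (d).

(e) We have $S(gv)=gS(v)$. For all but finitely many $h$, the wires $h$ and $gh$ are both standard or both nonstandard. ∎

Call $h$ **active** at $x$ if $0<x_h<1$. Wires active at the same point are incomparable and do not conflict. Therefore *they have disjoint images*.

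The **spine** of $z\in C$ is its sequence of prefixes, and the spine of a cable is a representing sequence. For $\omega\in\Omega$, let $P_\omega$ be the down-set generated by its spine. By Lemma 1(a), $P_\omega$ is conflict-free, and $P_\omega\cup P_{\omega'}$ contains a conflict exactly when $\omega\#\omega'$. For two cables, note that if $f_n$ and $f'_m$ are nested for all large $n,m$, then the sequences have a common tail.

Let $P$ be a conflict-free down-set, and put
$$\Omega(P)=\{\omega:P_\omega\subset P\}=K(P)\sqcup\Phi(P),$$
where $K(P)\subset C$ is closed. The sets $U_\varphi$, $\varphi\in\Phi(P)$, are disjoint from each other and from $K(P)$. In particular $\Phi(P)$ is countable. Every prefix of a point of $\partial U_\varphi$ lies in $P_\varphi$, so
$$\partial U_\varphi\subset K(P)\qquad(\varphi\in\Phi(P)).\tag{1}$$

For $z\in C$, the set $P(z)=\{h\in P:z\in I(h)\}$ is a chain. If it is infinite, there are two cases.

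- It consists of all prefixes of $z$. Then $z\in K(P)$, and we put $\pi_P(z)=z$.
- It contains a nonstandard wire, and hence only finitely many standard ones. Its nonstandard members then form a cable $\varphi\in\Phi(P)$ with $z\in U_\varphi$, and we put $\pi_P(z)=\varphi$.

Thus $\pi_P$ is defined on $K(P)\cup\bigcup_{\varphi\in\Phi(P)}U_\varphi$, and $P(z)\subset P_{\pi_P(z)}$.

## 3. Rays and their measures

A **ray** will mean a geodesic $c:[0,\infty)\to X$ of positive constant speed with $c(0)=*$. The points of $\partial X$ correspond to the rays of speed one.

Let $P$ be a nonempty conflict-free down-set, and let $\lambda$ be a finite measure on $C$ with $\lambda(h)>0$ for all $h\in P$. Put
$$\ell_h=\lambda(h)^{-1/2},\qquad J_h=[L_\lambda(h)-\ell_h,\ L_\lambda(h)]\qquad(h\in P).$$
If $h<h'$, then $J_h$ ends no later than $J_{h'}$ begins. By Lemma 1(c), only finitely many $J_h$ meet a bounded set. So we get a path in $X$ by letting each coordinate $h\in P$ rise linearly from $0$ to $1$ during $J_h$.

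Call $(P,\lambda)$ **balanced** if, for $\lambda$-almost every $z$, the intervals $J_h$ with $h\in P(z)$ cover $[0,\infty)$.

**Proposition 2.** *The path of a balanced pair is a ray of speed $|\lambda|^{1/2}$. Every ray arises in this way.*

*Proof.* Let $c$ be the path of a balanced pair. At almost every time, the images of the active wires partition $C$ up to a null set. Hence $\|\dot c\|^2=|\lambda|$. The function $b(x)=\sum_h\lambda(h)^{1/2}x_h$ is $|\lambda|^{1/2}$-Lipschitz on each cube, and therefore on $X$. Since $b(c(t))=t|\lambda|$, the path is geodesic.

Conversely, let $c$ be a ray of speed $v$. Half-spaces are convex and hyperplane carriers are metric products [Sag]. So each coordinate of $c$ is monotone, and is affine while it lies in $(0,1)$. The coordinates that are not identically zero form a conflict-free down-set $P$. Each $h\in P$ rises during an interval $J_h$, of length $\ell_h$ say. These intervals form a locally finite family and respect the order. Put $m_h=\ell_h^{-2}$. Away from endpoints of the intervals, the sum of $m_h$ over the active wires is $v^2$.

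Fix an endpoint $t>0$. Let $A$ be the set of wires finishing at $t$, and $B$ the set starting at $t$. Then $m(A)=m(B)$.

Given $B'\subset B$, let $A'$ be the set of members of $A$ lying below some member of $B'$. For the wires in $A'\cup B'$, move the endpoint $t$ to $t-\varepsilon$. For small $\varepsilon>0$ this gives a path in $X$ that agrees with $c$ outside a bounded interval. The coordinate $h$ contributes $1/\ell_h$ to the energy $\int\|\dot c\|^2$, so the energy changes by
$$\varepsilon\,(m(A')-m(B'))+O(\varepsilon^2).$$
Geodesics minimise energy, so $m(A')\ge m(B')$. By the weighted marriage theorem, the masses on $A$ can be transported to the masses on $B$ along pairs $a<b$.

Concatenate these transports up to a time $N$ that is not an endpoint. We obtain weights, of total $v^2$, on finite chains whose intervals cover $[0,N]$. If $J_h$ starts before $N$, the chains through $h$ have total weight $m_h$. Place the weight of each chain at a common point of its images, obtaining a measure $\lambda_N$. A chain avoiding $h$ contains a wire active simultaneously with $h$, so its point is outside $I(h)$. Hence $\lambda_N(h)=m_h$.

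A weak* limit point $\lambda$ of these measures has $|\lambda|=v^2$ and $\lambda(h)=m_h$ for all $h\in P$. So between consecutive endpoints the active images have full measure. For almost every $z$, therefore, the intervals of $P(z)$ cover $[0,\infty)$. Each $I(h)$ with $h\in P$ contains such a point $z$, which shows that $J_h$ ends at $L_\lambda(h)$. ∎

For a ray $c$ given by a balanced pair $(P,\lambda)$, define
$$\nu_c=(\pi_P)_*\lambda=\mu_c+\sum_{\varphi\in\Phi(P)}\lambda(U_\varphi)\,\delta_\varphi,\qquad \mu_c=\lambda|_{K(P)} .$$
Its total mass is the squared speed of $c$. Since $\lambda(h)>0$ on $P$,
$$P=\bigcup_{\omega\in\operatorname{supp}\nu_c}P_\omega.\tag{2}$$
If $\varphi=(f_n)\in\Phi(P)$, then $\lambda(U_\varphi)>0$. Balance then shows that the intervals $J_{f_n}$ are eventually consecutive, so
$$L_\lambda(f_n)/n\longrightarrow\nu_c(\{\varphi\})^{-1/2}.\tag{3}$$

We now recover $\nu_c$ from the large-scale behaviour of $c$. Take a finite measure $\rho$ on $C$ and a finite set $\Psi$ of cables. Distinct cables share only finitely many spine wires, so we may choose disjoint spines for the members of $\Psi$. Put $\hat\rho=\rho+\sum_{\varphi\in\Psi}\delta_\varphi$. For $x\in X$, define the **height function**
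$$u_x(z)=\sum_{w\text{ prefix of }z}\rho(w)^{-1/2}x_w\quad(z\in\operatorname{supp}\rho),\qquad u_x(\varphi)=\sum_nx_{f_n}\quad(\varphi\in\Psi).$$

**Lemma 3.** *The map $x\mapsto u_x\in L^2(\hat\rho)$ is $1$-Lipschitz. For every ray $c$,*
$$u_{c(t)}/t\longrightarrow(d\nu_c/d\hat\rho)^{1/2}\qquad\hat\rho\text{-almost everywhere},$$
*where the density is that of the absolutely continuous part. Consequently $\nu_c$ depends only on $c$, and the resulting map on $\partial X$ is $G$-equivariant.*

*Proof.* The directions of a cube are wires with disjoint images. So the derivatives of $u_x$ in these directions are orthogonal, and each has norm $0$ or $1$. This gives the Lipschitz bound.

If $\omega\notin\Omega(P)$, then $u_{c(t)}(\omega)$ is bounded. For $\varphi\in\Phi(P)$, the limit follows from (3).

For $z\in K(P)$, the function $t\mapsto u_{c(t)}(z)$ has slope $(\lambda(w)/\rho(w))^{1/2}$ on $J_w$, for each prefix $w$ of $z$, and slope zero elsewhere. By martingale convergence, $\lambda(w)/\rho(w)\to(d\lambda/d\rho)(z)$ for $\rho$-almost every $z$. Where this limit is zero, we are done. On the set where it is positive, $\lambda$-null sets are $\rho$-null. So for almost every $z$ in that set the intervals $J_w$ cover $[0,\infty)$, and the formula follows. Since $\rho$ and $\Psi$ are arbitrary, $c$ determines $\nu_c$.

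Let $c'$ be the ray at bounded distance from $gc$. Take $\rho=\mu_c+g^{-1}_*\mu_{c'}$, and let $u'$ be the height function for $g_*\rho$ and $g\Psi$. By Lemma 1(e), for each $\omega$ the difference $u'_{gx}(g\omega)-u_x(\omega)$ is bounded in $x$. Also $(u'_{gc(t)}-u'_{c'(t)})/t\to0$ in $L^2$. Comparing almost everywhere limits gives $\nu_{c'}=g_*\nu_c$. ∎

## 4. The distance formula

For rays $c,c'$, put
$$D(c,c')=\lim_{t\to\infty}\frac{d(c(t),c'(t))}t=\sup_{t>0}\frac{d(c(t),c'(t))}t .$$
Let $H(\nu,\nu')^2=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$ be the squared Hellinger distance.

**Proposition 4.** $D(c,c')^2=H(\nu_c,\nu_{c'})^2+\kappa(\nu_c,\nu_{c'})$.

Let $(P,\lambda)$ and $(P',\lambda')$ be balanced pairs for the two rays, and write $\nu,\nu'$ for their measures. Substituting $\alpha=1/(1+p)$ and $\alpha'=1/(1+q)$ gives
$$\kappa(\nu,\nu')=\inf\Big[\int(1/\alpha-1)\,d\nu+\int(1/\alpha'-1)\,d\nu'\Big],$$
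subject to
$$\alpha(\omega)+\alpha'(\omega')\le1\quad\text{for conflicting }\omega\in\operatorname{supp}\nu,\ \omega'\in\operatorname{supp}\nu'.\tag{4}$$
Truncating both functions to $[\varepsilon,1-\varepsilon]$ preserves (4) and raises each integrand by at most $\varepsilon/(1-\varepsilon)$. So the infimum is the same whether we allow all values in $[0,1]$ or only functions bounded away from $0$.

### The lower bound

Let $\gamma_t:[0,1]\to X$ be the geodesic from $c(t)$ to $c'(t)$. Put
$$\alpha_t(h)=\min\{s:\gamma_t(s)_h=0\}\quad(h\notin P'),\qquad \alpha_t(h)=1\quad(h\in P').$$
Define $\alpha'_t$ in the same way, using $\gamma_t(1-s)$ and $P$. Both functions are nonincreasing on $W$. Conflicting coordinates are never simultaneously positive. So if $h\in P$ and $h'\in P'$ conflict, then $\alpha_t(h)+\alpha'_t(h')\le1$.

Let $t\to\infty$ along a sequence on which $\alpha_t$ and $\alpha_t'$ converge pointwise, to $\alpha$ and $\alpha'$. Put $\alpha(\omega)=\inf_{h\in P_\omega}\alpha(h)$, and likewise for $\alpha'$. These functions are measurable and satisfy (4).

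Use heights with $\rho=\mu_c+\mu_{c'}$ and any finite $\Psi$. Let $r,r'$ be the limits given by Lemma 3 for $c,c'$. Set
$$E_t(\omega)=\int_0^1\big(\partial_su_{\gamma_t(s)}(\omega)\big)^2ds .$$
The Lipschitz bound gives $\int E_t\,d\hat\rho\le d(c(t),c'(t))^2$. We claim that almost everywhere, with the convention $0\cdot\infty=0$,
$$\liminf E_t/t^2\ \ge\ (r-r')^2+(1/\alpha-1)r^2+(1/\alpha'-1)r'^2.\tag{5}$$

Cauchy–Schwarz always gives the lower bound $(r-r')^2$. If $r(\omega),r'(\omega)>0$, then $\omega\in\Omega(P)\cap\Omega(P')$, so $\alpha(\omega)=\alpha'(\omega)=1$ and (5) holds.

By symmetry, the remaining case is $r(\omega)>0=r'(\omega)$ with $\alpha(\omega)<1$. Take $h$ on the spine of $\omega$ with $\alpha(h)<1$. At $s=\alpha_t(h)$ the coordinates of the spine from $h$ onwards vanish, so the height of $\omega$ is bounded independently of $t$. Cauchy–Schwarz on $[0,\alpha_t(h)]$ gives $\liminf E_t(\omega)/t^2\ge r(\omega)^2/\alpha(h)$. Letting $h$ run up the spine proves (5).

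Integrate (5), apply Fatou's lemma, and let $\Psi$ exhaust $\Phi(P)\cup\Phi(P')$. This gives $D^2\ge H^2+\kappa$.

### The upper bound

Let $\alpha,\alpha':\Omega\to[\varepsilon,1]$ satisfy (4). For $h\in P$, put
$$\beta_h=\begin{cases}1,&h\in P\cap P',\\ \sup\{\alpha(\omega):\omega\in\operatorname{supp}\nu,\ h\in P_\omega\},&h\in P\setminus P'.\end{cases}$$
Define $\beta'$ on $P'$ symmetrically. These functions are nonincreasing, and by (2) they take values in $[\varepsilon,1]$. If $h\in P$ and $h'\in P'$ conflict, then (4) gives $\beta_h+\beta'_{h'}\le1$.

**A path from $c(t)$ to $c'(t)$.** Let $\tau_h:[0,1]\to J_h$ and $\tau'_h:[0,1]\to J'_h$ be the increasing affine bijections. For $s\in[0,1]$ and $x\in(0,1]$, put
$$\Theta_h(s,x)=\frac{t\,(1-s/\beta_h)_+}{\tau_h(x)}+\frac{t\,(1-(1-s)/\beta'_h)_+}{\tau'_h(x)} .$$
The first term is omitted if $h\notin P$, and the second if $h\notin P'$. Now let $\gamma_t$ denote the path
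$$\gamma_t(s)_h=\sup\big(\{0\}\cup\{x:\Theta_h(s,x)\ge1\}\big).$$

Only the finitely many wires started by $c$ or $c'$ before time $2t$ occur in it. If $h<h'$, then $\Theta_h(s,1)\ge\Theta_{h'}(s,x)$, so the order condition of Lemma 1(d) holds. If $h\in P$ and $h'\in P'$ conflict, their coordinates can be positive only for $s<\beta_h$ and $s>1-\beta'_{h'}$ respectively, and these ranges are disjoint. The coordinates are continuous in $s$. So $\gamma_t$ is a path in $X$ from $c(t)$ to $c'(t)$.

**Its speed.** Let $h$ be active at $\gamma_t(s)$, with coordinate $x$. If $h\in P\setminus P'$, then
$$s<\beta_h,\qquad|\dot x|=t\,\lambda(h)^{1/2}/\beta_h.\tag{6}$$
The case $h\in P'\setminus P$ is symmetric. If $h\in P\cap P'$, put $y=t/\tau_h(x)$ and $y'=t/\tau'_h(x)$. Implicit differentiation gives
$$(1-s)y+sy'=1,\qquad \dot x=\frac{t\,(y'-y)}{(1-s)\ell_hy^2+s\,\ell'_hy'^2}.\tag{7}$$
Here
$$(1-s)y^2+sy'^2=1+s(1-s)(y-y')^2\ge2\sqrt{s(1-s)}\,|y-y'|.$$
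So in all cases, with $\sigma=\lambda+\lambda'$,
$$|\dot x|\le t\,\sigma(h)^{1/2}M(s),\qquad M(s)=\varepsilon^{-1}+(s(1-s))^{-1/2}.\tag{8}$$
The function $M$ is integrable, so $\gamma_t$ is absolutely continuous. Active wires have disjoint images, so $\|\dot\gamma_t(s)\|/t\le|\sigma|^{1/2}M(s)$ almost everywhere.

**The limit.** Fix $s\in(0,1)$ and let $t\to\infty$ through the integers. Any fixed wire is eventually inactive at $\gamma_t(s)$. We split the sum of $\dot x^2/t^2$ over the active wires into three parts. Each part is written as an integral over $C$, by assigning to $z$ the active wire whose image contains it, if there is one. By (6) and (8) the integrands are bounded, so the reverse Fatou lemma applies.

*Wires in $P\setminus P'$.* By (6), we integrate $\beta_h^{-2}$ against $\lambda$. For almost every $z$, the point $\omega=\pi_P(z)$ lies in $\operatorname{supp}\nu$. Put $\Omega_0=\Omega(P)\cap\Omega(P')$. If $\omega\in\Omega_0$, the integrand vanishes. Otherwise, let $\beta(z)\ge\alpha(\omega)$ be the limit of $\beta_h$ along $P(z)$. The upper limit of the integrand is at most $\beta(z)^{-2}\mathbf 1_{\{s\le\beta(z)\}}$. The integral of this bound over $s$ and $z$ is at most $\int_{\Omega\setminus\Omega_0}d\nu/\alpha$.

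*Wires in $P'\setminus P$.* In the same way, these contribute at most $\int_{\Omega\setminus\Omega_0}d\nu'/\alpha'$.

*Wires in $P\cap P'$.* We integrate $\dot x^2/(t^2\sigma(h))$ against $\sigma$. Only points $z$ with $P(z)\cap P'(z)$ infinite matter. For these, $\omega=\pi_P(z)=\pi_{P'}(z)$ lies in $\Omega_0$, and $\sigma$ pushes forward to $(\nu+\nu')|_{\Omega_0}$. For almost every such $z$, along the chain,
$$\lambda(h)/\sigma(h)\to r^2,\qquad\lambda'(h)/\sigma(h)\to r'^2,$$
where $r^2,r'^2$ are now the densities of $\nu,\nu'$ with respect to $\nu+\nu'$ at $\omega$. For points this is martingale convergence, and for cables it is continuity of measure.

If $r>0$, we may assume by balance that the intervals $J_h$ along the chain are eventually consecutive. The intervals $J'_h$ do not overlap, and $\ell_h/\ell'_h\to r'/r$. Summing lengths gives $\limsup\tau_h(x)/\tau'_h(x)\le r'/r$, uniformly in $x$. The symmetric statement holds if $r'>0$. Hence $y'/y\to r'/r$ in $[0,\infty]$.

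Put $m=(1-s)r+sr'>0$. By (7), $y\to r/m$ and $y'\to r'/m$. The denominator in (7), multiplied by $\sigma(h)^{1/2}$, has lower limit at least $((1-s)r+sr')/m^2=1/m$. (If $r$ or $r'$ is zero, discard the corresponding term.) So the upper limit of the integrand is at most $(r-r')^2$.

**Conclusion.** Apply reverse Fatou in $s$ to $\|\dot\gamma_t\|/t$, using the bound $|\sigma|^{1/2}M$, and then Cauchy–Schwarz. We get
$$D^2\le\int_{\Omega_0}(\sqrt{d\nu}-\sqrt{d\nu'})^2+\int_{\Omega\setminus\Omega_0}\Big(\frac{d\nu}{\alpha}+\frac{d\nu'}{\alpha'}\Big).$$
Off $\Omega_0$ the two measures are mutually singular. So the right side is at most $H^2+\int(1/\alpha-1)d\nu+\int(1/\alpha'-1)d\nu'$. Taking the infimum proves Proposition 4. ∎

## 5. Which measures occur

**Proposition 5.** *Let $\nu=\mu+\sum_ia_i\delta_{\varphi_i}$ be a nonzero measure on $\Omega$ with conflict-free support, where the $\varphi_i$ are distinct and $a_i>0$. Suppose that for each $i$ there is a finite measure $\zeta_i$ on $U_{\varphi_i}$ such that $(\mu+\zeta_i)/a_i$ feeds $\varphi_i$. Then $\nu=\nu_c$ for some ray $c$.*

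*Proof.* Put $P=\bigcup_{\omega\in\operatorname{supp}\nu}P_\omega$, a conflict-free down-set. Write $\varphi_i=(f^i_n)$. Every leaf of $f^i_n$ is also a leaf of $f^i_{n+1}$. Choose a point $z_e\in I(e)$ for each such leaf $e$. We will distribute the mass $a_i$ over these points so as to obtain a balanced pair.

For a leaf $e$ of a nonstandard wire $f$, put
$$\Sigma_\lambda(e,f)=\sum_{h\le f,\ I(e)\subset I(h)}\lambda(h)^{-1/2}.$$
By Lemma 1(b), $L_\lambda(f)=\max_e\Sigma_\lambda(e,f)$.

**Step 1: a finite problem.** Let $P_N$ be the finite down-set generated by the wires $f^i_N$ with $i\le N$. Consider the measures $\lambda=\mu+\sum_{i\le N}\eta^i$, where $\eta^i$ has mass $a_i$ and is carried by the points $z_e$ with $e$ a leaf of $f^i_N$. Among them, choose $\lambda_N=\mu+\sum_{i\le N}\eta_N^i$ maximising
$$\sum_{h\in P_N}\lambda(h)^{1/2}.$$

All $\lambda_N(h)$ with $h\in P_N$ are positive. Otherwise, moving a mass $\varepsilon$ into $I(h)$ would gain $\sqrt\varepsilon$ and lose only $O(\varepsilon)$.

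Let $i,n\le N$ and let $e$ be a leaf of $f_n^i$. The wires of $P_N$ whose images contain $z_e$ are those occurring in $\Sigma_\lambda(e,f^i_n)$, together with $f^i_{n+1},\dots,f^i_N$. Differentiating a transfer of mass from $e$ to another leaf of $f^i_n$ therefore gives
$$\eta^i_N(e)>0\ \Longrightarrow\ \Sigma_{\lambda_N}(e,f^i_n)=L_{\lambda_N}(f^i_n).\tag{9}$$

**Step 2: no mass escapes.** Fix $i$ and drop it from the notation. Let $0<\delta<a$. We find $n_0$ such that
$$\eta_N(f_{n_0})\ge a-4\delta\quad\text{for all }N\ge i.\tag{10}$$

Choose $k$ with $\zeta(U_\varphi\setminus I(f_k))<\delta$, and let $E=\{h:h\le f_k\}$. Call a wire $h\le f_N$ **bad** if either

- $h\in E$ and $\eta_N(h)\le\delta/|E|$, or
- $I(h)\cap I(f_k)=\emptyset$ and $\eta_N(h)<\zeta(h)$.

Let $B$ be the union of the images of the bad wires. Those of the first kind cover $\eta_N$-mass at most $\delta$. The standard ones of the second kind have nested or disjoint images. Summing over the maximal images shows that they cover mass at most $\delta$. The same holds for the nonstandard ones. Hence $\eta_N(B)\le3\delta$.

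Let $k<n\le N$. Suppose that $e$ is a leaf of $f_n$ but not of $f_{n-1}$, that $\eta_N(e)>0$, and that $z_e\notin B$. Consider a wire $h<f_n$ with $I(e)\subset I(h)$. It is none of $f_k,\dots,f_{n-1}$, so it is not above $f_k$. Thus either $h\in E$ or $I(h)$ misses $I(f_k)$. Since $h$ is not bad, $\lambda_N(h)>\delta/|E|$ in the first case, and $\lambda_N(h)\ge(\mu+\zeta)(h)$ in the second.

Use (9) to compare the chain of $e$ with the chain $f_1<\dots<f_n$, and cancel the term of $f_n$. Since $\lambda_N=\eta_N$ on $U_\varphi$, we obtain
$$(n-1)\,\eta_N(f_{n-1})^{-1/2}\le\sum_{j<n}\lambda_N(f_j)^{-1/2}\le|E|^{3/2}\delta^{-1/2}+L_{\mu+\zeta}(f_n).$$
By hypothesis the right side is at most $na^{-1/2}+o(n)$, and it does not depend on $N$. So there is $n_0\ge k$, independent of $N$, such that for $n>n_0$ the existence of such a leaf $e$ forces $\eta_N(f_{n-1})>a-\delta$.

Let $n_1\le N$ be the least index with $\eta_N(f_{n_1})>a-\delta$. If $n_1\le n_0$, then (10) holds. Otherwise all the $\eta_N$-mass in $I(f_{n_1})\setminus I(f_{n_0})$ lies in $B$, and (10) holds again.

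**Step 3: the limit.** Pass to a subsequence on which every $\eta^i_N(e)$ converges. By (10), each $\eta^i_N$ converges in total variation to a measure $\eta^i$ of mass $a_i$. Since $\sum a_i<\infty$, we get $\lambda_N\to\lambda=\mu+\sum_i\eta^i$ in total variation. So (9) holds for $\lambda$ and $\eta^i$, for every $n$.

Each $\eta^i$ charges some leaf $e$, and then $L_\lambda(f^i_n)=\Sigma_\lambda(e,f_n^i)<\infty$ for all large $n$. Hence $\lambda(h)>0$ on $P_{\varphi_i}$. The same is clear on $P_z$ for $z\in\operatorname{supp}\mu$.

If $\eta^i(e)>0$, then (9) shows that every initial segment of $P(z_e)$ attains the maximum defining $L_\lambda$ at its top element. So the intervals of $P(z_e)$ are consecutive and cover $[0,\infty)$. This also holds for $z\in\operatorname{supp}\mu$, since the predecessors of a standard wire are its prefixes. Thus $(P,\lambda)$ is balanced, and $(\pi_P)_*\lambda=\nu$. ∎

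**Lemma 6.** *Let $\varphi$ be a cable and $U=U_\varphi$.*

(a) *If $\mu\in R_\varphi$, then $\mu+\zeta$ feeds $\varphi$ for some finite measure $\zeta$ on $U$.*

(b) *If $c$ is a ray with $a=\nu_c(\{\varphi\})>0$, then $\varphi$ is visible and $a^{-1}\mu_c|_{\partial U}\in R_\varphi$.*

(c) *If $\varphi$ is visible, then $R_\varphi$ has a least element.*

*Proof.* (a) Let $\lambda$ feed $\varphi$, with $\lambda|_{\partial U}=\mu$. The set $C\setminus\overline U$ is the disjoint union of the maximal cylinders $I(w)$ missing $U$. Move the mass of each to a point of $U$ in its parent cylinder. Any wire of $P_\varphi$ whose image meets $I(w)$ is a proper prefix of $w$. So no wire of $P_\varphi$ loses mass.

(b) Let $(P,\lambda)$ be a balanced pair for $c$. By (3), $\lambda/a$ feeds $\varphi$. By (1), $\lambda|_{\partial U}=\mu_c|_{\partial U}$.

(c) By (a), (b) and Proposition 5, a finite measure $\mu$ on $\partial U$ belongs to $R_\varphi$ exactly when $\mu+\delta_\varphi$ is the measure of a ray.

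*The set $R_\varphi$ is closed in total variation.* Let $\mu_j\to\mu$ with $\mu_j\in R_\varphi$, and let $c_j$ be a ray with measure $\mu_j+\delta_\varphi$. There are no conflicts between these supports. So Proposition 4 gives
$$D(c_j,c_k)=H(\mu_j,\mu_k)\le\|\mu_j-\mu_k\|^{1/2}.$$
Since $d(c_j(t),c_k(t))\le tD(c_j,c_k)$, the rays converge pointwise to a ray $c$, and $D(c_j,c)\to0$. The inequality $H\le D$ now gives $\nu_c=\mu+\delta_\varphi$.

*The set $R_\varphi$ is closed under minima.* Let $\mu+\zeta$ and $\mu'+\zeta'$ feed $\varphi$ as in (a). Let $\zeta_0$ be a finite measure on $U$ that is positive on its nonempty open subsets. Let $Y$ be a union of cylinders of some length $k$, and put
$$\lambda=\mu|_Y+\mu'|_{C\setminus Y}+\zeta+\zeta'+\zeta_0 .$$
In a chain ending at $f_n$, the images of the standard wires of length at least $k$ lie all in $Y$ or all outside $Y$. The nonstandard images lie in $U$. The shorter standard wires contribute a bounded amount, because of $\zeta_0$. Hence
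$$L_\lambda(f_n)\le\max\big(L_{\mu+\zeta}(f_n),L_{\mu'+\zeta'}(f_n)\big)+O(1).$$
Thus $\mu|_Y+\mu'|_{C\setminus Y}\in R_\varphi$ for every clopen $Y$. Approximating a Hahn decomposition of $\mu-\mu'$ by clopen sets gives $\mu\wedge\mu'\in R_\varphi$.

We can therefore choose a decreasing sequence in $R_\varphi$ whose masses tend to the infimum. Its limit $\mu_\varphi$ lies in $R_\varphi$ and has least mass. For any $\mu\in R_\varphi$ this forces $\mu\wedge\mu_\varphi=\mu_\varphi$. ∎

**Proof of Theorem A.** The measure of a ray is admissible, by (2) and Lemma 6(b).

Conversely, let $\nu=\mu+\sum a_\varphi\delta_\varphi$ be an admissible probability measure. If $a_\varphi>0$, choose $\zeta$ on $U_\varphi$ such that $\mu_\varphi+\zeta$ feeds $\varphi$. The larger measure $(\mu+a_\varphi\zeta)/a_\varphi$ also feeds $\varphi$. So Proposition 5 gives a ray with measure $\nu$, necessarily of speed one.

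Proposition 4 gives injectivity, and Lemma 3 gives equivariance. For rays of speed one, $D=2\sin(\angle/2)$ by [BH, II.9.8]. So Proposition 4 is the stated angle formula. ∎

## 6. Proof of Theorem B

Write $U=U_\varphi$. For $F$ and $T$, the set $U$ is an increasing union of intervals or arcs, so $|\partial U|\le2$.

**(1)** Put $r_y=\limsup_nk_n(y)/n$. For $y\in\partial U$, the first $k_n(y)$ prefixes of $y$ lie below $f_n$, and $k_n(y)\to\infty$. The $\lambda$-measures of the prefixes tend to $\lambda(\{y\})$. So every measure $\lambda$ feeding $\varphi$ satisfies
$$\lambda(\{y\})\ge r_y^2.\tag{11}$$

For the reverse inequality, let $\lambda=\mu_\varphi+\zeta$ feed $\varphi$, with $\zeta$ on $U$. Put
$$\lambda'=\sum_{y\in\partial U}(r_y+\varepsilon)^2\delta_y+\varepsilon^{-2}\zeta .$$
In a chain ending at $f_n$, the wires whose images meet $\partial U$ are all prefixes of a single $y\in\partial U$. They contribute at most $k_n(y)/(r_y+\varepsilon)$ to $L_{\lambda'}(f_n)$, and this is at most $n$ for large $n$. The other wires contribute at most $\varepsilon L_\lambda(f_n)$. So $(1+\varepsilon)^2\lambda'$ feeds $\varphi$. Let $\varepsilon\to0$.

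**(2)** We use two known results.

- If $g$ is an isometry of a complete CAT(0) space and $A=\lim d(*,g^j*)/j>0$, then there is a ray $c$ from $*$ of speed $A$ with $d(g^j*,c(j))=o(j)$. This is a special case of [KM, Theorem 2.1].
- Every element of $V$ has a positive power under which every forward orbit and every backward orbit in $C$ converges to a fixed point. This is the standard consequence of Brin's revealing pairs [Br]; see also [BS].

Let $k=-\chi_g(z)>0$. Choose the spine so that $gf_n=f_{n+k}$ for all $n$, and let $x$ be a vertex containing $f_1$. Then $g^jx$ contains $f_{1+jk}$, so $u_{g^jx}(\varphi)=1+jk$. By Lemma 3, $A\ge k$, and the ray $c$ above has $\nu_c(\{\varphi\})=k^2$. So $\varphi$ is visible, by Lemma 6(b).

Replace $g$ by a power as in the second result. This does not change $\varphi$, and we redefine $k$ accordingly. The set $\partial U$ is closed and $g$-invariant. So the backward orbit of $y\in\partial U$ converges to a fixed point $y'\in\partial U$.

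If $\chi_g(y')\le0$, then $y'$ has a neighbourhood $N$ disjoint from $I(f_1)$ with $g^{-1}N\subset N$. Then $N$ misses $U=\bigcup_{j\ge0}g^jI(f_1)$, a contradiction. So $y'$ is attracting. A backward orbit converging to an attracting fixed point is constant, so $y=y'$. There are finitely many attracting fixed points, since each prefix replacement defining $g$ has at most one.

Finally, for a long prefix $w$ of $y$, the set $I(w)$ meets $I(f_n)$ exactly when $I(gw)$ meets $I(f_{n+k})$. So $k_{n+k}(y)=k_n(y)+\chi_g(y)$ for large $n$. Now apply (1). ∎

Not every cable is visible. By (11), no finite measure feeds a cable with $I(f_n)=C\setminus I(1^{n^2+1})$.

## 7. Proof of Theorem C

The first assertion follows from Theorem A. An invariant finite measure can charge only cables with finite orbit, so we begin with the stabiliser of a cable.

Let a subgroup $\Gamma_0$ stabilise $\varphi=(f_n)$. There is a homomorphism $\operatorname{sh}:\Gamma_0\to\mathbb Z$ such that $gf_n=f_{n+\operatorname{sh}(g)}$ for all large $n$. Its kernel fixes $U_\varphi$ pointwise.

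Suppose $\operatorname{sh}(g)=k>0$. Fix a large $n$ and write $f_n=f_{n+k}u$. Then $g^{-j}f_n=f_nu^j$, and for large $j$ this wire is a prefix of $z=f_n(u^\infty)$. So $z$ is a repelling fixed point of $g$, and $\varphi=\varphi(g,z)$. It is the only fixed point of $g$ in $U_\varphi$. If $\operatorname{sh}(g)$ generates the image of $\operatorname{sh}$, then all of $\Gamma_0$ fixes $z$. We have shown:

$(\ast)$ *Either $\Gamma_0$ fixes $U_\varphi$ pointwise, or $\varphi=\varphi(g,z)$ with $g\in\Gamma_0$ and $z$ fixed by $\Gamma_0$.*

**(1)** Every probability measure on $C$ is admissible, so an invariant one gives a fixed point at infinity. Conversely, let $\mu+\sum a_\varphi\delta_\varphi$ be an invariant probability measure on $\Omega$. If $\mu\ne0$, normalise it. Otherwise some cable has finite orbit. By $(\ast)$, $\Gamma$ then has a finite orbit in $C$, and hence an invariant probability measure.

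Now let $\Gamma$ have a finite symmetric generating set $S$, and let $\mu\neq0$ be an invariant finite measure on $C$. (Compare Hurtado and Militon [HM], who study finite orbits of finitely generated subgroups of $V$.) Any atom has finite orbit, so suppose $\mu$ has no atoms.

Choose $n$ such that $sw$ is standard whenever $s\in S$ and $|w|\ge n$. Choose a word $w$ whose measure is positive and smaller than every positive $\mu(w')$ with $|w'|<n$. The words of measure $\mu(w)$ form a finite set, since $\mu$ has no atoms. They all have length at least $n$, so $S$ permutes them as wires. Hence a finite-index subgroup fixes the wire $w$. That is, it fixes the infinite set $I(w)$ pointwise.

**(2)** Let $Z$ be the finite set of points with finite orbit, and $\Phi_\Gamma$ the set of cables with finite orbit. The preceding argument, applied to the nonatomic part, shows that every invariant finite measure on $C$ is carried by $Z$. By $(\ast)$, each member of $\Phi_\Gamma$ has the form $\varphi(g,z)$ with $g\in\Gamma$ and $z\in Z$.

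There is at most one such cable for each $z$. Indeed, suppose $\psi=\varphi(g',z)$ is also in $\Phi_\Gamma$. Some positive power $g^m$ stabilises $\psi$. Since $g^m$ and $g'$ both repel at $z$, the shift of $g^m$ on $\psi$ is positive. Hence $\psi=\varphi(g^m,z)=\varphi(g,z)$.

So $Z\sqcup\Phi_\Gamma$ is finite. By Theorems A and B, $\operatorname{Fix}(\Gamma)$ consists of the $\Gamma$-invariant nonnegative unit vectors $(t_\omega)_{\omega\in Z\sqcup\Phi_\Gamma}$ that have conflict-free support and satisfy
$$|\chi_g(z)|\,t_y\ \ge\ \chi_g(y)\,t_\varphi\qquad\text{for }\varphi=\varphi(g,z)\in\Phi_\Gamma\text{ and }y\in\partial U_\varphi .$$
Here $t_\omega=\nu(\{\omega\})^{1/2}$, and $g$ is taken as in Theorem B(2). Note that $\partial U_\varphi\subset Z$, because it is finite and invariant under the stabiliser of $\varphi$.

The vectors supported in a given conflict-free set form a convex spherical polytope. On it $\kappa=0$, so $\angle$ is the spherical metric.

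**(3)** The group $\Gamma$ preserves the lexicographic order of $C$, so its finite orbits are fixed points. Hence every finite-index subgroup fixes only $0^\infty$ and $1^\infty$. The infimum and supremum of an orbit are fixed, so every other orbit of such a subgroup accumulates at both ends.

If $\mu$ is an invariant finite measure on $C$, then $z\mapsto\mu([0^\infty,z])$ is constant on orbits. It therefore equals $\mu(\{0^\infty\})$ for all $z\ne1^\infty$. So $\mu$ is carried by the two ends.

Suppose a cable $\varphi$ has finite orbit, with stabiliser $\Gamma_0$. By $(\ast)$, $\varphi=\varphi(g,z)$ where $z$ is an end. The set $U_\varphi$ is open, $\Gamma_0$-invariant, contains $z$, and is not closed. So it is the complement of the other end. In particular it is dense, so $\operatorname{sh}$ is injective. Thus $\Gamma$ is torsion-free and virtually cyclic, hence cyclic. This proves the noncyclic case.

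Let $\Gamma=\langle g\rangle$. After inverting $g$ if necessary, $\chi_g(0^\infty)=-a<0$ and $\chi_g(1^\infty)=b>0$. Then $\Phi_\Gamma$ consists of $\varphi=\varphi(g,0^\infty)$ and $\psi=\varphi(g^{-1},1^\infty)$. The maximal conflict-free sets are
$$\{\varphi,1^\infty\},\qquad\{1^\infty,0^\infty\},\qquad\{0^\infty,\psi\}.$$
By (2), they give three consecutive arcs, of lengths $\arctan(a/b)$, $\pi/2$ and $\arctan(b/a)$. The total is $\pi$. ∎

## 8. Proof of Corollary D

In a proper CAT(0) space, the Tits distance equals the angle whenever the angle is less than $\pi$ [BH, II.9.20–21].

For any ray $c$, the set $K(P)$ is nonempty by (1) and (2). A point $z\in K(P)$ conflicts with nothing in $\operatorname{supp}\nu_c$. So by Theorem A, every boundary point is within $\pi/2$ of some $\delta_z$ with $z\in C$. Any two such point masses are within $\pi/2$ of each other. Hence the diameter is at most $3\pi/2$.

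For the lower bound, list the words $1^j0u$ with $j\ge0$ and $|u|=j$ in lexicographic order, as $e_0,e_1,e_2,\dots$. Put $f_0=e_0$, and define $f_n$ by $f_n0=f_{n-1}$ and $f_n1=e_n$. Then $\varphi=(f_n)_{n\ge1}$ is a cable for $F$, and hence for $G$. It has $U_\varphi=C\setminus\{1^\infty\}$.

Let $\lambda$ put mass $3^{-j}$ at one point of each $I(1^j0u)$. This is a finite measure on $U_\varphi$, and $\lambda(f_n)\ge1$ for all $n$. If $e_n=1^j0u$, then $n\ge2^j-1$, and
$$L_\lambda(f_n)\le n+(2j+1)3^{j/2}=n+o(n).$$
So $\varphi$ is visible with $\mu_\varphi=0$, and $\delta_\varphi$ is a boundary point. The same holds for the mirror image $\psi$ of $\varphi$, which has $U_\psi=C\setminus\{0^\infty\}$.

An admissible measure charging $\varphi$ is supported in $\{\varphi,1^\infty\}$. One charging $\psi$ is supported in $\{\psi,0^\infty\}$. Since $H\le D$, the masses of points vary continuously along a Tits path. So every Tits path from $\delta_\varphi$ to $\delta_\psi$ passes through $\delta_{1^\infty}$, and later through $\delta_{0^\infty}$. Each of the three successive angles is $\pi/2$, so the path has length at least $3\pi/2$. ∎
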